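# On Kesten's limit law for random walk on a critical tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesten showed in 1986 that the distance from the root of simple random walk on a critical Galton–Watson tree conditioned to survive, divided by $n^{1/3}$, has a non-trivial annealed limit. We determine this limit for every offspring distribution of finite variance. Its density is a series of Airy functions, whose coefficients come from a Sturm–Liouville operator built from a solution of $xu''=u^2-x$. The proof combines a Ray–Knight formula along a single path with a scaling limit for the conductances of the subtrees attached to that path. We deduce the exact tail asymptotics of the limit. We also find the sharp rates for unusually early and unusually late exits from a ball, and hence identify the constants in the law of the iterated logarithm and in Chung's law.

**Contents.** 1. Introduction. 2. Conductances of critical trees. 3. A Schrödinger operator. 4. Proof of Theorem 1.1. 5. Early exits. 6. Late exits. 7. Laws of the iterated logarithm.

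## 1. Introduction

Random walk on a critical percolation cluster is the standard example of anomalous diffusion. Its simplest version lives on a critical Galton–Watson tree conditioned to survive. Kesten [12] showed that the walk on this tree travels a distance of order $n^{1/3}$ in $n$ steps, and that the rescaled distance converges in law once the tree is averaged out. Aldous [1] placed this result in the setting of Brownian motion on continuum random trees, and drew attention to the difficulty of computing distributions for that process. The relevant invariance principles were later proved by Croydon [8] and by Athreya, Löhr and Winter [3]. Cabezas, Croydon and Fribergh [7] have recently shown that Brownian motion on a continuum tree also describes the walk on large critical clusters of $\mathbb Z^d$ in high dimensions.

These results describe Kesten's limit as a functional of a diffusion on a random space, but they do not give its distribution. To our knowledge, that distribution has remained unknown. The closest quantitative work is by Barlow and Kumagai [4]. For binomial offspring, they bound the annealed heat kernel at distance $r$ and time $t$ above and below by expressions $Ct^{-2/3}\exp(-c(r^3/t)^{1/2})$, with different, unspecified constants on the two sides. In this article we compute the limit law itself.

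Let $\xi$ be an offspring variable with mean one and variance $\sigma^2\in(0,\infty)$. Kesten's tree $\mathcal T$ has an infinite spine $\rho=v_0,v_1,\dots$. The spine vertices have independent numbers of children with the size-biased law $\mathbb P(\hat\xi=k)=k\mathbb P(\xi=k)$. One child continues the spine, and the others are the roots of independent Galton–Watson trees, which we call side trees. Let $X$ be simple random walk on $\mathcal T$ started from $\rho$, and write $|v|$ for the level of a vertex $v$. The annealed law is denoted by $\mathbb P$, and the law given the tree by $P^{\mathcal T}$.

The answer involves two functions on $(0,\infty)$, defined by
$$xu''=u^2-x,\qquad 0\le u(x)\le\sqrt x, \tag{1.1}$$
$$x\psi''=2u\psi,\qquad \psi(0+)=1,\quad \psi\text{ bounded}. \tag{1.2}$$
We will show that each problem has exactly one solution. Let $H$ be the self-adjoint operator
$$Hf=-(xf')'+2uf$$
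on $L^2((0,\infty),dx)$ associated with the form $\int(xf'^2+2uf^2)\,dx$. It has eigenvalues $0<\lambda_0<\lambda_1<\cdots$ and an orthonormal basis of integrable eigenfunctions $e_k$. Put
$$c_k=\int_0^\infty e_k\,dx,\qquad b_{jk}=2c_jc_k\int_0^\infty\psi e_je_k\,dx,\qquad A(z)=3^{2/3}\operatorname{Ai}(3^{-1/3}z),$$
where $\operatorname{Ai}$ is the Airy function. None of these objects depends on $\xi$.

**Theorem 1.1.** *Under $\mathbb P$, the variables $(\sigma^2/n)^{1/3}|X_n|$ converge in distribution to a variable $Z$ with density*
$$f(z)=\sum_{j,k\ge0}b_{jk}\,\frac{A(\lambda_jz)-A(\lambda_kz)}{\lambda_k-\lambda_j},\qquad z>0. \tag{1.3}$$
*For $j=k$, the quotient is read as $-zA'(\lambda_kz)$. The series converges absolutely and locally uniformly on $(0,\infty)$.*

**Corollary 1.2.** *Let $\kappa=2(\lambda_0/3)^{3/2}$. Then $b_{00}>0$ and, as $z\to\infty$,*
$$\mathbb P(Z>z)\sim\frac{3^{3/4}\,b_{00}}{2\sqrt\pi\,\lambda_0^{5/4}}\;z^{3/4}\exp\big(-\kappa z^{3/2}\big).$$

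Our proof includes the convergence, so it does not rely on Kesten's theorem or on an invariance principle. We first stop the walk at an independent geometric time. The probability of stopping at a given vertex is then an exponential functional of a squared Bessel process indexed by the path to that vertex. Each subtree attached to the path enters only through its effective conductance. Averaging over the finite subtrees produces the potential $2u$, and averaging over the infinite one produces $\psi$. The Airy functions appear when the geometric time is removed.

Several ingredients have precedents. Andriopoulos, Croydon, Margarint and Ménard [2] combine a Ray–Knight theorem on the continuum random tree with an average over the subtrees off a finite skeleton, and they obtain the homogeneous equation $xu''=u^2$. Section 4 uses a discrete form of this technique. Nonlinear differential equations for Laplace transforms of conductances occur in the physics literature on mean-field resistor networks, notably in Stephen [14], and rigorously in Curien and Le Gall [9].

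**Example.** For the incipient infinite cluster of percolation on the rooted $d$-ary tree, $\xi$ is binomial with parameters $d$ and $1/d$. Theorem 1.1 applies with $\sigma^2=1-1/d$.

Our remaining results concern the exit times $T_r=\min\{n:|X_n|=r\}$. The lowest eigenvalue governs early exits throughout the moderate deviation range. Late exits have a different cause, and their rate is elementary.

**Theorem 1.3.** *Let $r,n\to\infty$, and write $t=n/(\sigma^2r^3)$.*

*(a) If $t\to0$ and $n/r\to\infty$, then $\log\mathbb P(T_r\le n)\sim-\kappa t^{-1/2}$.*

*(b) Suppose that $\mathbb E\xi^{2+\gamma}<\infty$ for some $\gamma>0$. If $t\to\infty$ and $t\le\log r$, then $\log\mathbb P(T_r>n)\sim-2\pi t^{1/2}$.*

The extra moment in (b) only excludes vertices of very large degree. It is not needed for the following almost sure statements.

**Theorem 1.4.** *For every critical offspring distribution with $\sigma^2\in(0,\infty)$, $\mathbb P$-almost surely,*
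$$\limsup_{n\to\infty}\frac{|X_n|}{n^{1/3}(\log\log n)^{2/3}}=\frac{3}{(2\sigma)^{2/3}\lambda_0},\qquad 
\liminf_{n\to\infty}\frac{\max_{k\le n}|X_k|}{n^{1/3}(\log\log n)^{-2/3}}=\Big(\frac{2\pi}{\sigma}\Big)^{2/3}.$$

We leave three questions open.

**Problem 1.** We know no closed form for $u$ or $\lambda_0$. A rough, non-rigorous calculation gives $\lambda_0\approx1.35$. Can either be expressed through classical functions?

**Problem 2.** For offspring distributions attracted to an $\alpha$-stable law, we expect (1.1) to become $xu''=u^\alpha-x$. What replaces (1.3)?

**Problem 3.** In view of [7], the Euclidean position of the walk on the high-dimensional incipient infinite cluster, divided by $n^{1/6}$, should converge to a multiple of $\sqrt Z$ times an independent standard Gaussian vector. Does a local limit theorem hold there?

Section 2 constructs $u$ and $\psi$, and Section 3 collects the properties of $H$ that we need. Theorem 1.1 and Corollary 1.2 are proved in Section 4. The two parts of Theorem 1.3 occupy Sections 5 and 6, and Theorem 1.4 is proved in Section 7.

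Throughout, $F$ is the generating function of $\xi$, so that $F'$ is that of $\hat\xi-1$. The letters $c,C$ denote positive constants that may vary. We write $M$ and $\mathrm{ht}$ for the number of vertices and the height of an unconditioned Galton–Watson tree. We will use the classical estimates
$$\mathbb P(\mathrm{ht}\ge h)\sim\frac{2}{\sigma^2h},\qquad \mathbb P(M>x)\le Cx^{-1/2}. \tag{1.4}$$

## 2. Conductances of critical trees

In this section we obtain $u$ and $\psi$ as limits of Laplace transforms. For small $\varepsilon>0$, set
$$\delta=\varepsilon^3/\sigma^2,\qquad s=1/(1+\delta).$$
Give every edge of a rooted tree $\mathbf t$ unit conductance, and join every vertex $v$ to a ground by the conductance $\delta\deg(v)$. The effective conductance from the root to the ground is
$$\mathcal C(\mathbf t)=\inf\Big\{\sum_{\text{edges }vw}\big[(f(v)-f(w))^2+\delta f(v)^2+\delta f(w)^2\big]:\ f(\text{root})=1\Big\}.$$
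If $\mathbf t_i$ are the subtrees rooted at the children of the root, the series and parallel laws give $\mathcal C(\mathbf t)=\sum_i\Phi(\mathcal C(\mathbf t_i))$, where
$$\Phi(y)=\delta+\frac{y+\delta}{1+y+\delta},\qquad y-\Phi(y)=\frac{(y+\delta)^2}{1+y+\delta}-2\delta. \tag{2.1}$$
Let $\mathcal C$ be the conductance of an unconditioned Galton–Watson tree. Put $D=\Phi(\mathcal C)$ and $\hat{\mathcal C}=\mathcal C(\mathcal T)$, and define
$$\varphi(x)=\mathbb Ee^{-xD/\varepsilon},\qquad u_\varepsilon(x)=\frac{\sigma^2}{2\varepsilon}\big(1-\varphi(x)\big),\qquad \psi_\varepsilon(x)=\mathbb Ee^{-x\hat{\mathcal C}/\varepsilon}.$$
By the branching property,
$$\mathbb Ee^{-x\mathcal C/\varepsilon}=F(\varphi(x)),\qquad \psi_\varepsilon(x)=F'(\varphi(x))\,\mathbb Ee^{-x\Phi(\hat{\mathcal C})/\varepsilon}. \tag{2.2}$$

**Lemma 2.1.** *Fix $x>0$. As $\varepsilon\to0$, uniformly over non-negative random variables $U$,*
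$$\mathbb E\big[e^{-x\Phi(U)/\varepsilon}-e^{-xU/\varepsilon}\big]=\frac x\varepsilon\Big((1+o(1))\,\mathbb E\big[U^2e^{-xU/\varepsilon}\big]-(2+o(1))\,\delta\,\mathbb Ee^{-xU/\varepsilon}\Big)+o(\varepsilon^3).$$

*Proof.* On $\{U\le\varepsilon^{2/3}\}$, (2.1) gives $U-\Phi(U)=(1+o(1))U^2-(2+o(1))\delta$. This is $o(\varepsilon)$, so we may linearise $\exp(x(U-\Phi(U))/\varepsilon)-1$. On the complement, $\Phi(U)\ge\varepsilon^{2/3}/2$, and every term contributes $O(\exp(-c\varepsilon^{-1/3}))$. ∎

Recall that a Bernstein function is a non-negative function with completely monotone derivative.

**Proposition 2.2.** *Problems (1.1) and (1.2) have unique solutions, and $u_\varepsilon\to u$ and $\psi_\varepsilon\to\psi$ locally uniformly on $[0,\infty)$. Moreover:*

*(a) $u$ is a Bernstein function, $u'\le\min\{C,x^{-1/2}\}$, and $0\le x-u^2\le2x^{-1/2}$;*

*(b) $\hat{\mathcal C}/\varepsilon$ converges in law to a strictly positive variable of finite mean, whose Laplace transform is $\psi$;*

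*(c) $2\int_0^\infty\psi\,u'^2\,dx=1$.*

*Proof.* The difference $d$ of two solutions of either problem satisfies $d''=Vd$ for some $V\ge0$. Thus $|d|$ is convex. It vanishes at $0$ and is $o(x)$ at infinity, so it is zero. This proves uniqueness.

Since $D\le\mathcal C+2\delta$, the first identity in (2.2) gives $F(\varphi)-\varphi\le2\delta x/\varepsilon$. The function $F(y)-y$ is positive on $[0,1)$, and it is asymptotic to $\sigma^2(1-y)^2/2$ at $1$. Hence $\varphi(x)\to1$, and
$$F(\varphi)-\varphi=(1+o(1))\frac{2\varepsilon^2}{\sigma^2}u_\varepsilon^2,\qquad u_\varepsilon(x)^2\le(1+o(1))x. \tag{2.3}$$
Define $\tilde u_\varepsilon$ as $u_\varepsilon$, but with $\mathcal C$ in place of $D$. By (2.3), $\tilde u_\varepsilon(x)=u_\varepsilon(x)+O(\varepsilon)$.

The functions $\tilde u_\varepsilon$ are locally bounded Bernstein functions. Along a subsequence of any sequence $\varepsilon\to0$, they therefore converge on $(0,\infty)$, with all derivatives, to a Bernstein function $u\le\sqrt x$. Apply Lemma 2.1 with $U=\mathcal C$. Its left side is $\varphi-F(\varphi)$, and
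$$\mathbb E[\mathcal C^2e^{-x\mathcal C/\varepsilon}]=-2\varepsilon^3\sigma^{-2}\tilde u_\varepsilon''(x).$$
Dividing by $2\varepsilon^2/\sigma^2$ yields $-u^2=-xu''-x$ in the limit. By uniqueness, $u_\varepsilon\to u$ pointwise. Monotonicity makes the convergence locally uniform.

Since $\Phi$ is bounded, $\mathbb E\mathcal C=\mathbb ED<\infty$. Thus (2.1) gives $\mathbb E[(\mathcal C+\delta)^2/(1+\mathcal C+\delta)]=2\delta$, and so $\mathbb ED^2=O(\varepsilon^3)$. The inequality $y\le2(1-e^{-y})+y^2$, applied to $y=D/\varepsilon$, now shows that $\mathbb ED=O(\varepsilon^2)$. In particular $u(x)\le Cx$.

A Bernstein function satisfies $xu'\le u$ and $0\le-x^2u''\le2u$. Together with (1.1), these bounds prove (a).

For the spine, $\mathbb E\hat{\mathcal C}=\mathbb E\Phi(\hat{\mathcal C})+\sigma^2\mathbb ED$. Therefore
$$\mathbb E\frac{(\hat{\mathcal C}+\delta)^2}{1+\hat{\mathcal C}+\delta}=2\delta+\sigma^2\mathbb ED=O(\varepsilon^2).$$
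It follows that $\hat{\mathcal C}/\varepsilon$ is tight, and that its subsequential limits have finite second moment. Let $\psi$ be the Laplace transform of one such limit. Locally uniformly in $x\ge0$,
$$F'(\varphi(x))=1-2\varepsilon u(x)+o(\varepsilon). \tag{2.4}$$
Apply Lemma 2.1 with $U=\hat{\mathcal C}$. By (2.2), its left side is $2\varepsilon u\psi+o(\varepsilon)$. Its right side is $\varepsilon x\psi''+o(\varepsilon)$. So $\psi$ solves (1.2), and the whole family converges. If $\psi(\infty)$ were positive, then $x\psi''$ would tend to infinity, contradicting boundedness. This proves (b).

Finally, differentiating the two equations gives
$$(xu'')'=2uu'-1,\qquad (x\psi'')'=2u\psi'+2u'\psi. \tag{2.5}$$
Hence the function
$$xu'\psi''-xu''\psi'=2uu'\psi+(x-u^2)\psi'$$
has derivative $2\psi u'^2+\psi'$. By (a) and (b), it vanishes at $0$ and at infinity. Integration gives (c). ∎

## 3. A Schrödinger operator

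We next represent the semigroup of $H$ probabilistically and bound the coefficients $b_{jk}$.

Let $W$ be planar Brownian motion with generator $\Delta/4$, and put $Y=|W|^2$. Thus $2Y$ is a two-dimensional squared Bessel process. The generator of $Y$ is $f\mapsto(xf')'$, and Lebesgue measure is reversible for it. We write $\mathbf E_x$ for expectation when $Y_0=x$.

The operator $H$ is the radial part of $-\Delta/4+2u(|z|^2)$ on $\mathbb R^2$. The potential is positive away from the origin and tends to infinity. Hence the spectrum is discrete and positive, the radial eigenvalues are simple, and we may take $e_0>0$. By the Feynman–Kac formula, $e^{-tH}$ is given by
$$Q_tf(x)=\mathbf E_x\Big[\exp\Big(-2\int_0^tu(Y_a)\,da\Big)f(Y_t)\Big].$$
This formula also defines $q_t=Q_t1$. Write $\langle f,g\rangle=\int_0^\infty fg\,dx$.

**Lemma 3.1.** *(a) $\lambda_k\ge ck^{1/3}$.*

*(b) Each $e_k$ is integrable, and $q_t=\sum_kc_ke^{-\lambda_kt}e_k$ in $L^2$ for $t>0$.*

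*(c) $t^{-1}\log q_t(0)\to-\lambda_0$ as $t\to\infty$.*

*(d) $\int_0^\infty q_t(x)\,dt=u'(x)$ for $x>0$.*

*(e) $\sum_j|b_{jk}|/\lambda_j\le C\lambda_k^2$.*

*Proof.* For $t\le1$, the Golden–Thompson trace inequality for the planar operator gives
$$\sum_ke^{-t\lambda_k}\le t^{-1}\int_0^\infty e^{-2tu}\,dx\le Ct^{-3}.$$
Taking $t=1/\lambda_k$ for large $k$ proves (a).

By Jensen's inequality in the time variable, $\int q_t\,dx\le\int e^{-2tu}dx<\infty$. As $q_t\le1$, we have $q_t\in L^2$. Symmetry gives $\int|e_k|\le e^{\lambda_k}\langle|e_k|,q_1\rangle<\infty$, and then $\langle q_t,e_k\rangle=c_ke^{-\lambda_kt}$. This is (b).

The kernel $Q_1(0,\cdot)$ is positive and at most $e^{-x}$, so it belongs to $L^2$. Since $q_t(0)=\langle Q_1(0,\cdot),q_{t-1}\rangle$, (c) follows from (b) and the positivity of $e_0$.

By (2.5), the bounded function $u'$ solves $Hu'=1$ classically on $(0,\infty)$. The process $Y$ started from $x>0$ never reaches $0$. Itô's formula therefore gives
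$$u'(x)=\int_0^tq_a(x)\,da+Q_tu'(x).$$
The last term tends to zero, because $\int_0^\infty u(Y_a)da=\infty$ almost surely. This proves (d), and it also shows that $\langle u',e_k\rangle=c_k/\lambda_k$.

By Proposition 2.2(a), $\int u'^2/(1+u)\,dx<\infty$. For a finite sum $g=\sum_ja_je_j$, we thus have
$$\langle u',g\rangle^2\le C\int(1+u)g^2\,dx\le C\sum_j\lambda_ja_j^2.$$
Choosing $a_j=c_j/\lambda_j^2$ shows that $\sum_jc_j^2/\lambda_j^3<\infty$. In particular $|c_k|\le C\lambda_k^{3/2}$.

Since $\psi$ and $x\psi'^2$ are bounded, evaluating the form at $\psi e_k$ gives $\sum_j\lambda_j\langle\psi e_k,e_j\rangle^2\le C\lambda_k$. The Cauchy–Schwarz inequality now yields (e). ∎

Define
$$p(r)=2\int_0^r\langle\psi q_a,q_{r-a}\rangle\,da,\qquad r>0. \tag{3.1}$$
Lemma 3.1(d) and Proposition 2.2(c) give $\int_0^\infty p\,dr=2\int\psi u'^2\,dx=1$. Let $R$ be a random variable with density $p$.

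## 4. Proof of Theorem 1.1

We show that $R$ is the limiting displacement at a geometric time, pass to deterministic times, and then invert the resulting identity.

### 4.1. A Ray–Knight formula along a path

Let $G$ be independent of everything else, with $\mathbb P(G=n)=(1-s)s^n$ for $n\ge0$. Write $\tau(y)$ for the hitting time of a vertex $y$, and put $\tau_k=\tau(v_k)$.

Fix a vertex $y$ with ancestral line $\rho=y_0,\dots,y_k=y$, and delete the edges of this line. Let $B_i$ be the conductance of the remaining component rooted at $y_i$, plus $\delta$ for each deleted edge incident to $y_i$. The next lemma is a Laplace transform version of the first Ray–Knight theorem.

**Lemma 4.1.** *We have*
$$P^{\mathcal T}(X_G=y)=\frac{\delta\deg(y)}{\varepsilon}\int_0^\infty\mathbf E_x\exp\Big(-\frac1\varepsilon\sum_{i=0}^kB_iY_{i\varepsilon}\Big)dx, \tag{4.1}$$
$$E^{\mathcal T}s^{\tau(y)}=\mathbf E_0\exp\Big(-\frac1\varepsilon\sum_{i=0}^{k-1}B_iY_{(k-i)\varepsilon}\Big). \tag{4.2}$$

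*Proof.* Let $g$ be the Green function of the grounded network, that is, the inverse of the graph Laplacian plus $\delta\deg$. Then
$$\sum_{n\ge0}s^nP^{\mathcal T}(X_n=y)=s^{-1}g(\rho,y)\deg(y),\qquad E^{\mathcal T}s^{\tau(y)}=\frac{g(\rho,y)}{g(y,y)}. \tag{4.3}$$
Eliminate the vertices off the path. The restriction of $g$ to the path is then the inverse of the tridiagonal matrix $\mathsf L$ with quadratic form
$$\sum_{i=1}^k|z_i-z_{i-1}|^2+\sum_{i=0}^kB_i|z_i|^2.$$
The entries of $\mathsf L$ next to the diagonal equal $-1$. By Cramer's rule, $g(\rho,y)=1/\det\mathsf L$. Similarly $g(\rho,y)/g(y,y)=1/\det\mathsf L'$, where $\mathsf L'$ omits the last row and column.

Now write
$$\frac1{\det\mathsf L}=\pi^{-k-1}\int_{\mathbb C^{k+1}}e^{-z^*\mathsf Lz}\,dz.$$
The time-one transition density of $W$ is $\pi^{-1}e^{-|z-z'|^2}$. The integral is therefore $\int_0^\infty\mathbf E_x\exp(-\sum_iB_iY_i)\,dx$. The same calculation for $\mathsf L'$ amounts to fixing $z_k=0$. Brownian scaling gives both formulas. ∎

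### 4.2. The walk at a geometric time

We now average over the tree. Fix $x_0,\dots,x_k\ge0$, and write $\varphi_j=\varphi(x_j)$. For $0\le i<k$, consider the vertices $y$ at level $k$ whose last spine ancestor is $v_i$. Sum $\deg(y)\exp(-\sum_jB_jx_j/\varepsilon)$ over these vertices. The mean of the sum is
$$F''(\varphi_i)\;\mathbb Ee^{-x_i\Phi(\hat{\mathcal C})/\varepsilon}\;\big(F(\varphi_k)+\varphi_kF'(\varphi_k)\big)\prod_{j<k,\ j\ne i}F'(\varphi_j), \tag{4.4}$$
multiplied by a factor between $\exp(-2\delta\sum_jx_j/\varepsilon)$ and $1$, which comes from the deleted edges. The factors in (4.4) arise as follows.

- For $j<i$, the side trees of the spine vertex $v_j$ contribute $F'(\varphi_j)$.
- At $v_i$, choosing one side child and averaging over the others gives $F''(\varphi_i)$. The continuation of the spine gives the factor involving $\hat{\mathcal C}$.
- For $i<j<k$, choosing one child of an ordinary vertex gives $F'(\varphi_j)$.
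- The vertex $y$ contributes $\mathbb E[(1+\xi)\varphi_k^\xi]$.

**Proposition 4.2.** *As $\varepsilon\to0$, $\varepsilon|X_G|$ converges in law to $R$. Moreover, if $\varepsilon k\to L\in(0,\infty)$, then $\mathbb Es^{\tau_k}\to q_L(0)$.*

*Proof.* Fix $0<a<r$. Take $k=\lfloor r/\varepsilon\rfloor$, $i=\lfloor a/\varepsilon\rfloor$ and $x_j=Y_{j\varepsilon}$. For every continuous path $Y$, Proposition 2.2 and (2.4) show that (4.4) converges to
$$2\sigma^2\psi(Y_a)\exp\Big(-2\int_0^ru(Y_b)\,db\Big).$$
The factor from the deleted edges tends to one.

Insert this into (4.1), write the sum over $i$ as $\varepsilon^{-1}$ times an integral over $a$, and recall that $\delta=\varepsilon^3/\sigma^2$. Fatou's lemma gives
$$\liminf_{\varepsilon\to0}\ \varepsilon^{-1}\mathbb P\big(|X_G|=\lfloor r/\varepsilon\rfloor\big)\ \ge\ 2\int_0^r\langle1,Q_a(\psi q_{r-a})\rangle\,da=p(r).$$
The functions of $r$ on the left are probability densities, and so is $p$. By dominated convergence, the positive part of $p$ minus these functions tends to zero in $L^1$. Since the total masses agree, the functions converge to $p$ in $L^1$.

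The second assertion follows from (4.2), (2.4) and bounded convergence. ∎

### 4.3. Passing to deterministic times

**Proposition 4.3.** *The variables $(\sigma^2/n)^{1/3}|X_n|$ converge in law to a variable $Z$. If $\mathbf e$ is an independent standard exponential variable, then $\mathbf e^{1/3}Z$ has the law of $R$.*

*Proof.* Take $\delta=1/n$, so that $\varepsilon=(\sigma^2/n)^{1/3}$. Let $\chi$ be a compactly supported Lipschitz function on $[0,\infty)$. We first show that the functions $t\mapsto\mathbb E\chi(\varepsilon|X_{\lfloor nt\rfloor}|)$ are asymptotically equicontinuous on $[t_0,\infty)$, for each $t_0>0$.

Write $P^{\mathcal T}(X_m=\rho)/\deg(\rho)=\int_{-1}^1\zeta^m\mu(d\zeta)$, where $\mu$ is the spectral measure. For $m\ge t_0n/2$,
$$\zeta^{2m}(1-\zeta^{2j})^2\le j^2\zeta^{2m}(1-\zeta^2)^2\le\frac{Cj^2n^{-3}}{1-s^2\zeta^2},$$
because $1-s^2\zeta^2\le1-\zeta^2+2/n$. By (4.3), the $\mu$-integral of $(1-s^2\zeta^2)^{-1}$ is at most $2g(\rho,\rho)=2/\hat{\mathcal C}$. Reversibility then gives
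$$\sum_y\frac{\big(P^{\mathcal T}(X_{m+2j}=y)-P^{\mathcal T}(X_m=y)\big)^2}{\deg(y)}\le\frac{Cj^2}{n^3\hat{\mathcal C}}.$$

Let $V$ be the total degree of the vertices $y$ with $\varepsilon|y|\in\operatorname{supp}\chi$. Level $k$ of $\mathcal T$ has mean size $1+\sigma^2k$, so $\mathbb EV=O(\varepsilon^{-2})$. By Cauchy–Schwarz,
$$\big|E^{\mathcal T}\chi(\varepsilon|X_{m+2j}|)-E^{\mathcal T}\chi(\varepsilon|X_m|)\big|\le C\,\frac jn\,\big(\varepsilon^2V\big)^{1/2}\big(\varepsilon/\hat{\mathcal C}\big)^{1/2}.$$
The left side is bounded. The random factor on the right is tight, by Proposition 2.2(b). A single further step changes $\chi(\varepsilon|X|)$ by $O(\varepsilon)$. These three facts give the asymptotic equicontinuity.

Every subsequence therefore has a further subsequence along which the laws of $\varepsilon|X_{\lfloor nt\rfloor}|$ converge vaguely for all $t>0$. The limits $\nu_t$ are sub-probability measures, and they are vaguely continuous in $t$. Proposition 4.2, applied with killing parameter $\gamma/n$, gives
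$$\int_0^\infty\gamma e^{-\gamma t}\nu_t(\chi)\,dt=\mathbb E\chi(\gamma^{-1/3}R),\qquad\gamma>0. \tag{4.5}$$
By uniqueness of Laplace transforms, $(\nu_t)$ does not depend on the subsequence.

For $c>0$, the images of $\nu_{ct}$ under multiplication by $c^{-1/3}$ also satisfy (4.5). Hence $\nu_t$ is the image of $\nu_1$ under multiplication by $t^{1/3}$. Letting $\chi\uparrow1$ shows that $\nu_1$ has mass one. The last assertion is (4.5) with $\gamma=1$. ∎

### 4.4. Inversion

*Proof of Theorem 1.1.* Put $\lambda(\theta)=\theta\lambda_j+(1-\theta)\lambda_k$, and define
$$J_{jk}(r)=\int_0^1re^{-\lambda(\theta)r}\,d\theta,\qquad K_{jk}(z)=-\int_0^1zA'(\lambda(\theta)z)\,d\theta.$$
Then $K_{jk}$ is the quotient in (1.3). It is non-negative, as $A$ is positive, decreasing and convex on $[0,\infty)$.

The Mellin transform of the Airy function [10, §9.10] gives
$$\int_0^\infty z^\beta A(z)\,dz=\frac{\Gamma(1+\beta)}{\Gamma(1+\beta/3)},\qquad\operatorname{Re}\beta>-1.$$
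Integrating by parts, we obtain
$$\Gamma(1+\beta/3)\int_0^\infty z^\beta K_{jk}\,dz=\Gamma(\beta+2)\int_0^1\lambda(\theta)^{-\beta-2}d\theta=\int_0^\infty r^\beta J_{jk}\,dr. \tag{4.6}$$
For $\beta=5$ and $j\ge k$, the middle integral is at most $\lambda_k^{-5}\int_0^1\lambda(\theta)^{-2}d\theta=\lambda_j^{-1}\lambda_k^{-6}$. Lemma 3.1(a),(e) and the symmetry of $b_{jk}$ therefore give
$$\sum_{j,k}|b_{jk}|\int_0^\infty z^5\big(J_{jk}(z)+K_{jk}(z)\big)dz\le C\sum_k\lambda_k^{-4}<\infty.$$

This bound allows us to insert the expansion of Lemma 3.1(b) into (3.1) and integrate term by term. We find that $p=\sum_{j,k}b_{jk}J_{jk}$ almost everywhere. For $\operatorname{Re}\beta=5$, Proposition 4.3 and (4.6) now give
$$\mathbb EZ^\beta=\frac{\mathbb ER^\beta}{\Gamma(1+\beta/3)}=\int_0^\infty z^\beta\sum_{j,k}b_{jk}K_{jk}(z)\,dz.$$
The variable $Z$ has no atom at zero, since $R$ has none. Uniqueness of the Mellin transform on a vertical line proves (1.3).

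Finally, let $j\ge k$. Treating the cases $\lambda_j\ge2\lambda_k$ and $\lambda_j<2\lambda_k$ separately gives
$$K_{jk}(z)\le\frac2{\lambda_j}\big(A(\lambda_kz)+\lambda_kz|A'(\lambda_kz)|\big). \tag{4.7}$$
As $y\to\infty$, we have [10, §9.7]
$$A(y)\sim\frac{3^{3/4}}{2\sqrt\pi}\,y^{-1/4}e^{-2(y/3)^{3/2}},\qquad -A'(y)\sim(y/3)^{1/2}A(y). \tag{4.8}$$
With Lemma 3.1(a),(e), these estimates give absolute and locally uniform convergence. ∎

*Proof of Corollary 1.2.* Since $e_0$ and $\psi$ are positive, $b_{00}>0$. By (4.7) and (4.8), the terms of (1.3) with $j,k\ge1$ sum to $o(A(\lambda_0z))$. For $j\ge1$,
$$K_{j0}(z)\le\frac{A(\lambda_0z)}{\lambda_j-\lambda_0}\le\frac{CA(\lambda_0z)}{\lambda_j}.$$
Hence $f(z)=-b_{00}zA'(\lambda_0z)+O(A(\lambda_0z))$. Integration gives $\mathbb P(Z>z)\sim b_{00}\lambda_0^{-1}zA(\lambda_0z)$, and (4.8) finishes the proof. ∎

## 5. Early exits

Here we prove Theorem 1.3(a), together with the version for spine hitting times that Section 7 requires.

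**Proposition 5.1.** *If $t=n/(\sigma^2r^3)\to0$ and $n/r\to\infty$, then both $\log\mathbb P(T_r\le n)$ and $\log\mathbb P(\tau_r\le n)$ are asymptotic to $-\kappa t^{-1/2}$.*

*Proof.* Since $T_r\le\tau_r$, it suffices to bound the first probability above and the second below. Fix $\eta\in(0,1)$.

*Upper bound.* Choose $\varepsilon=r^{-1}(\lambda_0/(3t))^{1/2}$. Then $\varepsilon\to0$ and $\varepsilon r\to\infty$, while
$$\delta n=\tfrac12\kappa t^{-1/2},\qquad\lambda_0\varepsilon r=\tfrac32\kappa t^{-1/2}.$$
By Lemma 3.1(c), we can fix $L$ with $q_L(0)<e^{-(1-\eta)\lambda_0L}$. With $\ell=\lceil L/\varepsilon\rceil$, (2.4) gives
$$a_\varepsilon:=\mathbf E_0\prod_{j=1}^\ell F'(\varphi(Y_{j\varepsilon}))\longrightarrow q_L(0).$$
The function $F'\circ\varphi$ is decreasing, and $Y$ is stochastically increasing in its starting point. So the same expectation from any starting point is at most $a_\varepsilon$.

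Put $k=\lfloor(1-\eta)r\rfloor$. We have $s^{T_r}\le\sum_ys^{\tau(y)}$, where $y$ ranges over the vertices at level $k$ that have a descendant at level $r$. An off-spine vertex has such a descendant with probability at most $C/(\eta r)$. Also, (4.2) does not involve the descendants of $y$.

Average (4.2) as in (4.4), and bound the factor at the branch point by $\sigma^2$. Apply the Markov property of $Y$ to consecutive blocks of $\ell$ factors, discarding the block that contains the branch point. This gives
$$\mathbb Es^{T_r}\le(1+C/\eta)\,a_\varepsilon^{k/\ell-2}.$$
Since $s^{-n}\le e^{\delta n}$, Markov's inequality yields
$$\limsup t^{1/2}\log\mathbb P(T_r\le n)\le\tfrac12\kappa-\tfrac32(1-\eta)^2\kappa.$$

*Lower bound.* By Proposition 4.2, $\tau_k/(\sigma^2k^3)$ converges in law to a variable $\Theta$ with $\mathbb Ee^{-\gamma\Theta}=q_{\gamma^{1/3}}(0)$. De Bruijn's Tauberian theorem [6, Theorem 4.12.9] says that $-\log\mathbb Ee^{-\gamma\Theta}\sim\lambda_0\gamma^{1/3}$ as $\gamma\to\infty$ implies
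$$-\log\mathbb P(\Theta\le x)\sim2(\lambda_0/3)^{3/2}x^{-1/2}\qquad(x\to0).$$
We may therefore fix $t_0>0$ with
$$\tfrac\eta3\,\mathbb P(\Theta<t_0)>\exp\big(-(\kappa+\eta)t_0^{-1/2}\big). \tag{5.1}$$
Now set
$$N=\lceil(1+\eta)^2(t_0/t)^{1/2}\rceil,\qquad \ell=\lceil r/N\rceil,\qquad b=\lfloor\eta\ell\rfloor,\qquad m=t_0\sigma^2(\ell+b)^3.$$
Both $N$ and $\ell$ tend to infinity, and eventually $Nm\le n$.

Let $P_0=P^{\mathcal T}(\tau_\ell\le m)$. For $1\le j<N$, let $P_j$ be the probability, given $\mathcal T$, that the walk from $v_{j\ell}$ reaches $v_{(j+1)\ell}$ within $m$ steps and before visiting $v_{j\ell-b}$. Then $P^{\mathcal T}(\tau_r\le n)\ge\prod_jP_j$.

Removing an off-spine subtree simply erases the steps that the walk takes in it. Each $P_j$ is therefore a decreasing function of the independent offspring numbers. By Harris's inequality, $\mathbb P(\tau_r\le n)\ge\prod_j\mathbb EP_j$.

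To estimate these means, run the walk from $v_0$ until time $\tau_{\ell+b}$. Consider its successive attempts to go from $v_b$ to $v_{\ell+b}$ before returning to $v_0$. An attempt succeeds with probability $b/(\ell+b)$. The successful one has the law of an attempt conditioned on success, and its duration is at most $\tau_{\ell+b}$. By shift invariance along the spine,
$$\mathbb EP_j\ge\frac b{\ell+b}\,\mathbb P(\tau_{\ell+b}\le m),\qquad j\ge1.$$
This bound clearly holds for $j=0$ as well. By (5.1),
$$\liminf t^{1/2}\log\mathbb P(\tau_r\le n)\ge-(1+\eta)^2(\kappa+\eta).$$
Letting $\eta\to0$ in the two bounds completes the proof. ∎

## 6. Late exits

A late exit is caused by a heavy side tree that is attached near the root and does not reach level $r$. The cost of such a tree is governed by the constant
$$\theta=2\pi^2/\sigma^2.$$
Let $\Omega_r$ be the event that no vertex below level $r$ has more than $r$ children. A union bound gives
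$$\mathbb P(\Omega_r^c)\le r\mathbb P(\hat\xi>r)+\sigma^2r^2\mathbb P(\xi>r)\le Cr\,\mathbb E[\xi;\xi>r]. \tag{6.1}$$
This is $O(r^{-\gamma})$ when $\mathbb E\xi^{2+\gamma}<\infty$. Theorem 1.3(b) therefore follows from the next result, which needs only finite variance.

**Proposition 6.1.** *If $t=n/(\sigma^2r^3)\to\infty$ and $t\le\log r$, then*
$$\limsup t^{-1/2}\log\mathbb P(T_r>n,\ \Omega_r)\le-2\pi\le\liminf t^{-1/2}\log\mathbb P(T_r>n).$$

### 6.1. The upper bound

In this subsection all trees are *trimmed*: a vertex with more than $r$ children loses its off-spine children. We also cut $\mathcal T$ at level $r$. On $\Omega_r$, these changes do not affect $T_r$.

Let $F_r$ and $\hat F_r$ be the generating functions of $\xi\mathbf 1_{\{\xi\le r\}}$ and $(\hat\xi-1)\mathbf 1_{\{\hat\xi\le r\}}$. Uniformly for $y$ in a bounded set,
$$F_r\Big(1+\frac yr\Big)\le1+\frac yr+\frac{\sigma^2y^2/2+o(1)}{r^2},\qquad F_r'\Big(1+\frac yr\Big)\le1+\frac Cr,\qquad\hat F_r\Big(1+\frac yr\Big)\le1+\frac Cr. \tag{6.2}$$
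For $y\ge0$, these bounds follow from Taylor's formula and dominated convergence. For $y<0$, use $F_r\le F+\mathbb P(\xi>r)=F+o(r^{-2})$.

Let $V$ be the number of vertices of the trimmed and cut tree. Take $c>0$ small and iterate the map $g\mapsto e^{c/r^2}F_r(g)$, starting from $1$. By (6.2), the $i$th iterate is at most $1+2ci/r^2$ for $i\le r$. Multiplying along the spine gives, for large $r$,
$$\mathbb Ee^{cV/r^2}\le C. \tag{6.3}$$

**Lemma 6.2.** *Let $0<\theta'<\theta$, and put $\gamma_j=\theta'(2-j/r)/r^2$. For large $r$ and all $0\le j\le r$,*
$$\mathbb E\big[e^{\gamma_jM}-1;\ \mathrm{ht}<j\big]\le C/r.$$

*Proof.* Let $r/2\le j\le r$, and put $g_i=\mathbb E[e^{\theta'M/j^2};\mathrm{ht}<i]$. Then $g_0=0$ and $g_{i+1}=e^{\theta'/j^2}F_r(g_i)$.

Choose $a,x_0>0$ with $2a^2/\sigma^2>\theta'$ and $a(1+x_0)<\pi$. The function
$$y(x)=-2a\sigma^{-2}\cot\big(a(x+x_0)\big)$$
is smooth on $[0,1]$ and solves $y'=2a^2/\sigma^2+\sigma^2y^2/2$. By (6.2) and induction, $g_i\le1+y(i/j)/j$ for all $i\le j$, once $r$ is large. Together with (1.4), this gives
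$$\mathbb E\big[e^{\theta'M/j^2}-1;\ \mathrm{ht}<j\big]\le C/r. \tag{6.4}$$
Since $(2-x)x^2\le1$ on $[0,1]$, we have $\gamma_j\le\theta'/j^2$. This settles the case $j\ge r/2$. For smaller $j$, apply (6.4) at $\lceil r/2\rceil$ and use $\gamma_j\le\theta'/\lceil r/2\rceil^2$. ∎

Write $\mathcal E(f)$ for the sum of $(f(v)-f(w))^2$ over the edges, and let
$$\Lambda=\max\Big\{\sum_v\deg(v)f(v)^2:\ \mathcal E(f)=1,\ f=0\text{ at level }r\Big\}.$$
Since trees are bipartite, the walk killed at level $r$ has spectral radius $1-1/\Lambda$.

**Lemma 6.3.** *For every $\theta''<\theta$, $\mathbb E\exp(\theta''\Lambda/(2r^3))$ stays bounded as $r\to\infty$.*

*Proof.* We may assume $\theta''>0$. Fix $\theta'\in(\theta'',\theta)$ and a small $\eta>0$, and put $h=\lfloor\eta r\rfloor$. Call an off-spine vertex *deep* if its level is a multiple of $h$ and it has a descendant $h$ levels above it.

For a set $U$ of deep vertices, let $S(U)$ be the union of the spine and the ancestral lines of $U$. Define
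$$w(U)=\frac1{r^2}\sum_{\mathbf t}\Big(1+\frac{|\text{root of }\mathbf t|}r\Big)\#\mathbf t.$$
The sum is over the components $\mathbf t$ of the complement of $S(U)$ that do not reach level $r$. We claim that
$$\frac\Lambda{2r^3}\le\max_{\#U\le1/\eta}w(U)+36\sqrt\eta\,\frac V{r^2}+\frac C{\eta r}. \tag{6.5}$$

Let $f$ attain $\Lambda$. By Cauchy–Schwarz, $|f(x)-f(y)|^2$ is at most the graph distance between $x$ and $y$. Start with $U=\varnothing$, and enlarge $U$ as follows.

Suppose that some vertex $x$, whose last ancestor in $S(U)$ is $v$, satisfies $|f(x)-f(v)|>3\sqrt{\eta r}$. Then $|x|-|v|>9\eta r$. Hence $x$ has a deep ancestor $y\notin S(U)$ with $h\le|x|-|y|<2h$, and $|f(y)-f(v)|>\sqrt{\eta r}$. The path from $v$ to $y$ has length at most $r$, so it carries energy at least $\eta$. Add $y$ to $U$ and repeat. The added paths are edge-disjoint, so the procedure stops with $\#U\le1/\eta$.

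Now consider a component $\mathbf t$ attached to $S(U)$ at $v$. If $\mathbf t$ reaches level $r$, then $f^2\le36\eta r$ on $\mathbf t\cup\{v\}$. Otherwise, we use $f(v_r)=0$, which gives $f(v)^2\le r+|v|$. In that case $f^2\le r+|v|+36\sqrt\eta\,r$ on $\mathbf t\cup\{v\}$. Finally, $S(U)$ has at most $(1+1/\eta)r$ edges, and $f^2\le2r$ everywhere. Summing $f^2$ over both ends of every edge proves (6.5).

We next show that, for a small constant $\omega\in(0,1)$,
$$\mathbb E\sum_U\omega^{\#U}e^{\theta'w(U)}\le C, \tag{6.6}$$
where the sum is over all sets of deep vertices. The summand factorises over subtrees. Consider a Galton–Watson subtree rooted at level $i$ whose parent lies in $S(U)$. Let $1+\alpha_i$ be its expected factor when it contains no point of $U$. Let $\beta_i$ be the expected sum of its factors over non-empty choices.

Lemma 6.2 gives $0\le\alpha_i\le C/r$, and clearly $\beta_r=0$. Non-empty choices that do not contain the root contribute
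$$F_r(1+\alpha_{i+1}+\beta_{i+1})-F_r(1+\alpha_{i+1}).$$
Choices containing the root occur only when $h$ divides $i$. They contribute $\omega\mathbb E[\Pi;\text{the root is deep}]$, where $\Pi\ge1$ is the product of the summed factors of the children. Since $\mathbb E\Pi=F_r(1+\alpha_{i+1}+\beta_{i+1})$, this contribution is at most
$$\omega\big(C/h+F_r(1+\alpha_{i+1}+\beta_{i+1})-1\big).$$
As long as $\beta_{i+1}\le1/r$, (6.2) therefore gives
$$\beta_i\le(1+C/r)\beta_{i+1}+\mathbf 1_{\{h\mid i\}}\,C\omega/h.$$
For $\omega$ small in terms of $\eta$ and $\theta'$, downward induction shows that $\beta_i\le1/r$ for every $i$. The left side of (6.6) equals $\prod_{i=1}^r\hat F_r(1+\alpha_i+\beta_i)$, which is bounded by (6.2).

By (6.6), the maximum in (6.5) has an exponential moment of order $\theta'$ bounded by $C\omega^{-1/\eta}$. If $\eta$ is small enough, Hölder's inequality and (6.3) complete the proof. ∎

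*Proof of the upper bound in Proposition 6.1.* Let $\mu$ be the spectral measure at $\rho$ of the killed walk, normalised as in Section 4.3. The even moments of $\mu$ decrease. Their sum is the resistance from $\rho$ to level $r$, which is at most $r$. Hence $\int\zeta^{2r^3}d\mu\le r^{-2}$. By Cauchy–Schwarz,
$$P^{\mathcal T}(T_r>n)\le\Big(2V\int\zeta^{2n}d\mu\Big)^{1/2}\le\Big(\frac{2V}{r^2}\Big)^{1/2}e^{-(n-r^3)/\Lambda}.$$
For $0<\theta'<\theta$, the arithmetic–geometric mean inequality gives
$$\frac{n-r^3}\Lambda\ge\sqrt{2\theta'(\sigma^2t-1)}-\frac{\theta'\Lambda}{2r^3}.$$
Taking expectations, and using (6.3), Lemma 6.3 and Hölder's inequality, we obtain
$$\mathbb P(T_r>n,\ \Omega_r)\le C\exp\big(-\sqrt{2\theta'(\sigma^2t-1)}\big).$$
Now let $\theta'\uparrow\theta$, and note that $2\theta\sigma^2=4\pi^2$. ∎

### 6.2. The lower bound

We return to untrimmed trees. Three standard limit theorems will be used; see [5, 11, 13].

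- By (1.4) and Yaglom's theorem, generation $N$ of one tree has size in $[N,2N]$ with probability at least $c/N$, for large $N$.
- By convergence to Feller's diffusion, $N$ individuals have between $4N$ and $5N$ descendants after $N$ generations with probability at least $c$, for large $N$.
- Consider a forest of $(1+o(1))\eta h$ trees. Its height process, with space divided by $h$ and time by $h^2$, converges together with its duration. The limit is $2/\sigma$ times reflected Brownian motion, stopped when its local time at zero reaches a positive constant.

**Lemma 6.4.** *Let $\theta'>\theta$. There is a constant $K_0$ such that, for large $h$ and $K_0\le K\le\log h$,*
$$\mathbb P(M\ge Kh^2,\ \mathrm{ht}<h)\ge h^{-1}e^{-\theta'K}.$$

*Proof.* Fix $\eta\in(0,1/2)$ with $\theta_1:=\theta/(1-\eta)^2<\theta'$, and let $L>1$. Call a forest *good* if it has more than $Lh^2$ vertices and height less than $(1-\eta)h$.

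The principal Dirichlet eigenvalue of $-\frac12\frac{d^2}{dx^2}$ on $(0,\sigma(1-\eta)/2)$ is $\theta_1$. Confine the limiting Brownian motion to this interval during the times $[1,L]$. The requirements before time $1$ and after time $L$ cost a constant factor. Hence a forest of $(1+o(1))\eta h$ trees is good with probability at least $ce^{-\theta_1L}$ for large $h$, where $c$ does not depend on $L$.

Let $m=\lceil K/L\rceil$, and choose $I$ with $m\le2^I<2m$. Put $N_i=2^i\lfloor\eta h/2^I\rfloor$. Then $N_0\to\infty$ and $N_I\sim\eta h$, uniformly in $K\le\log h$. Impose the following conditions on the tree.

1. Generation $N_0$ has between $N_0$ and $2N_0$ individuals. Retain the first $N_0$.
2. For $0\le i<I$, split the $2^iN_i$ retained individuals of generation $N_i$ into $2^i$ equal groups. Each group has between $4N_i$ and $5N_i$ descendants in generation $N_{i+1}$. Retain the first $4N_i$ from each.
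3. In generation $N_I$, split the retained individuals into $2^I$ groups of size $N_I$. The first $m$ groups generate good forests. Discard the remaining groups.
4. Every individual discarded at any stage generates a tree of height less than $h/2$.

There are fewer than $2m$ requirements in step 2, and at most $Cmh$ individuals in step 4. By the branching property and (1.4), all the conditions hold with probability at least $h^{-1}c^me^{-\theta_1Lm}$, with $c$ independent of $L$. They imply $M\ge Kh^2$ and $\mathrm{ht}<h$. It remains to choose $L$ large, and then $K_0$ large. ∎

*Proof of the lower bound in Proposition 6.1.* Fix $\theta'>\theta$ and $\eta\in(0,1/4)$. Put
$$k=\lfloor\eta r\rfloor,\qquad h=r-k,\qquad K=\big(\sigma^2t/(2\theta)\big)^{1/2}.$$
Thus $\theta K=n/(2Kr^3)=\pi\sqrt t$.

By (1.4), with probability at least $c(\eta)>0$, no side tree attached to $v_0,\dots,v_{r-k}$ reaches level $r$. On this event $T_r\ge\tau_{r-k}$.

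Given this event, the collections of side trees at different spine vertices remain independent. Fix $d\ge2$ with $\mathbb P(\hat\xi=d)>0$, and consider the case in which $v_i$ has exactly $d$ children. Lemma 6.4 shows that each $v_i$ with $i<k$ carries a side tree with $M\ge Kh^2$ and $\mathrm{ht}<h$ with conditional probability at least $ch^{-1}e^{-\theta'K}$. So the event occurs, together with at least one such tree, with probability at least $ce^{-\theta'K}$.

Fix such an environment, with the heavy tree attached at $v_i$. Let $N$ be the number of excursions from $v_i$ into that tree before time $\tau_{r-k}$. The resistance between $v_i$ and $v_{r-k}$ is at least $r-2k$. Therefore
$$P^{\mathcal T}(N\ge m)\ge\Big(1+\frac1{r-2k}\Big)^{-m}\ge e^{-m/(r-2k)}.$$

The durations of successive excursions into the heavy tree are independent and identically distributed, and they are independent of $N$. Their mean is $2M$. From any vertex of that tree, the mean hitting time of $v_i$ is at most $2Mr$, by the commute time identity. The Markov property then bounds the second moment of a duration by $CM^2r$.

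Take $m=\lceil(1+\eta)n/(2Kh^2)\rceil$, so that $m/r\to\infty$. By Chebyshev's inequality, the first $m$ durations sum to more than $n$ with probability $1-o(1)$. Consequently,
$$\liminf t^{-1/2}\log\mathbb P(T_r>n)\ge-\frac{\pi\theta'}\theta-\frac{\pi(1+\eta)}{(1-\eta)^2(1-2\eta)}.$$
Let $\eta\downarrow0$ and $\theta'\downarrow\theta$. ∎

## 7. Laws of the iterated logarithm

It remains to turn the estimates of Sections 5 and 6 into almost sure statements. Write $\ell(r)=\log\log r$.

*Proof of Theorem 1.4.* We have $\max_{k\le n}|X_k|\ge r$ exactly when $T_r\le n$. Also, the upper limit in the theorem is unchanged if $|X_n|$ is replaced by its running maximum. It therefore suffices to prove that, almost surely,
$$\liminf_{r\to\infty}\frac{T_r\,\ell(r)^2}{\sigma^2r^3}=\kappa^2,\qquad\limsup_{r\to\infty}\frac{T_r}{\sigma^2r^3\ell(r)^2}=\frac1{4\pi^2}. \tag{7.1}$$

Fix $\eta\in(0,1)$, and first let $r$ run through the values $\lfloor(1+\eta)^j\rfloor$. The bound (6.1) is summable along this sequence, because $\mathbb E\xi^2<\infty$. Proposition 5.1 with $t=(1-\eta)\kappa^2/\ell(r)^2$ gives summable probabilities. So does the upper bound in Proposition 6.1 with $t=(1+\eta)\ell(r)^2/(4\pi^2)$.

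Apply the Borel–Cantelli lemma and the monotonicity of $T_r$, and let $\eta\to0$. This shows that the lower limit in (7.1) is at least $\kappa^2$, and that the upper limit is at most $1/(4\pi^2)$.

For the reverse inequalities, put $R_j=(j!)^4$ and $r_j=R_j-R_{j-1}$. Then $r_j\sim R_j$ and $\ell(r_j)\sim\log j$. Let $\mathcal T_j$ be the subtree rooted at $v_{R_{j-1}}$. Let $X^j$ be the walk between times $\tau_{R_{j-1}}$ and $\tau_{R_j}$, with its steps along edges outside $\mathcal T_j$ erased.

The paths $X^j$ use disjoint sets of side trees. By the strong Markov property they are independent under $\mathbb P$, and $X^j$ is a copy of $X$ stopped at time $\tau_{r_j}$. Propositions 5.1 and 6.1 and the second Borel–Cantelli lemma show that each of the following events occurs infinitely often:

(i) the duration of $X^j$ is at most $(1+\eta)\kappa^2\sigma^2r_j^3/\ell(r_j)^2$;

(ii) $X^j$ takes more than $(1-\eta)\sigma^2r_j^3\ell(r_j)^2/(4\pi^2)$ steps to reach level $R_j$ of $\mathcal T$.

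We finally control the erased steps. Let $V_j$ be the number of vertices outside $\mathcal T_j$. By (1.4), $\mathbb E\min\{M,x\}\le C\sqrt x$, and so
$$\mathbb P(V_j>j^4R_{j-1}^2)\le Cj^{-2}.$$
Given the tree, the mean number of crossings of any directed edge before time $\tau_{R_j}$ is at most $R_j$. By Markov's inequality and Borel–Cantelli, the number of steps outside $\mathcal T_j$ before time $\tau_{R_j}$ is eventually at most
$$2j^2V_jR_j\le2j^{-2}R_j^3=o\big(R_j^3/\ell(R_j)^2\big).$$
Since $T_{R_j}\le\tau_{R_j}$, (i) shows that the lower limit in (7.1) is at most $(1+\eta)\kappa^2$.

By (1.4) again, the complement of $\mathcal T_j$ reaches level $R_j$ with probability $O(j^{-4})$. For all large $j$, the walk therefore first reaches that level inside $\mathcal T_j$. Hence (ii) shows that the upper limit in (7.1) is at least $(1-\eta)/(4\pi^2)$. Letting $\eta\to0$ proves (7.1). ∎
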